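\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem*{Add}{Addendum to Theorem \ref{T:Saddle}}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\dee}{\partial}
\newcommand{\meas}{\mathcal F}
\newcommand{\area}{\mathcal A}
\newcommand{\vol}{\mathcal V}
\newcommand{\quo}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\wedge}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Critical points for Fefferman's measure]
{Critical points of the isoperimetric quotient for Fefferman's measure}
\author{Claude}
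\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barrett and Hammond that the critical
points of the isoperimetric quotient for Fefferman's measure in $\C^2$ are the
constant-Jacobian images of the sphere, and that they are saddle points.

The saddle property is read off from one integral over the unit disk. The
classification, previously deduced from a rigidity theorem of S.-Y. Li, is
proved directly by holomorphic extension and Stokes' theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Fefferman's measure}

Let $\Omega\subset\C^2$ be a bounded domain with smooth strongly pseudoconvex
boundary $Z$ and defining function $\rho$. Fefferman's measure [Fef2],
normalized as in [BH], gives $Z$ the total mass
\begin{equation}\label{E:Def}
\meas(Z)=2^{4/3}\int_Z M(\rho)^{1/3}\,\frac{dS}{|\nabla\rho|},
\end{equation}
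where $dS$ is euclidean surface area and
\[
M(\rho)=\rho_{z\bar z}|\rho_w|^2+\rho_{w\bar w}|\rho_z|^2
-2\Re\left(\rho_{z\bar w}\rho_w\rho_{\bar z}\right).
\]

\subsection{The isoperimetric quotient}

Write $\vol(Z)$ for the volume of $\Omega$. The quotient
\[
\quo(Z)=\frac{\meas(Z)^{3/2}}{\vol(Z)}
\]
is unchanged by biholomorphic maps with constant Jacobian. It equals $8\pi$ on
the boundary $Z_0$ of the unit ball $U$. We call $Z$ {\em stationary} if the
first variation of $\quo$ vanishes at $Z$, and a {\em saddle point} if in
addition the second variation takes both signs.

Barrett and Hammond showed that the sphere is a saddle point [BH, Theorem 17]
and that, up to constant-Jacobian biholomorphism, it is the only stationary
hypersurface [BH, Theorem 9]. These are Theorems \ref{T:Saddle} and
\ref{T:Rigid} below. Their proof of the first statement expands $M(\rho)$ for a
general star-shaped hypersurface; Donaldson and Lehmann [DL] later shortened
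that calculation and extended it to all dimensions. For the second statement
they quote [Li, Corollary 1.2], which rests on the analysis of a complete
K\"ahler metric on $\Omega$. Neither the expansion nor the metric is needed
here.

\subsection{Plan of paper}

The saddle property is proved in \S\ref{S:Saddle}, straight from
\eqref{E:Def}. The classification is proved in \S\ref{S:Stat}, which is
independent of \S\ref{S:Saddle} until its final corollary. The remaining two
sections are supplementary: \S\ref{S:Second} recovers the exact eigenvalues of
the second variation, and \S\ref{S:Norm} compares conventions.

\subsection{Note}\label{SS:Tools}

No outside results are used in \S\ref{S:Saddle}. In \S\ref{S:Stat} we use
elementary topology and three classical theorems.
\begin{enumerate}
\item[(a)] (Hartogs--Bochner; see [Ran, Ch.~IV].) If a bounded domain in
$\C^2$ has smooth connected boundary, then every smooth CR function on the
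boundary extends to a holomorphic function smooth on the closure.
\item[(b)] (Lie--Palais [Pal].) Let $G$ be a simply connected Lie group. A
homomorphism from its Lie algebra of left-invariant vector fields to the vector
fields on a closed manifold is induced by a right action of $G$.
\item[(c)] (Fefferman [Fef1].) A biholomorphism between smoothly bounded
strongly pseudoconvex domains extends to a diffeomorphism of the closures.
\end{enumerate}
Item (c) serves only to avoid assuming boundary regularity of the map in the
easy direction of Theorem \ref{T:Rigid}.

Item (a) applies to $\Omega$. Indeed, a bounded component of
$\C^2\setminus\bar\Omega$ would be strongly convex at a boundary point farthest
from the origin, contradicting the pseudoconvexity of $\Omega$. So
$\C^2\setminus\bar\Omega$ is connected, and hence so is $Z$.

\section{The sphere is a saddle point}\label{S:Saddle}

\subsection{First variation}

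The first variation of $\quo$ at $Z_0$ is a continuous linear functional of the
normal speed $f$, and it is invariant under unitary maps. Averaging over the
unitary group, we may replace $f$ by a constant. Constant speeds come from
dilations, which preserve $\quo$. So $Z_0$ is stationary.

\subsection{Hartogs perturbations}

For $u$ real and smooth on the closed unit disk, let $Z[u]$ be the hypersurface
\[
|w|^2=g(z),\qquad g=(1-|z|^2)e^{u}.
\]
For small $\eps$ the $Z[\eps u]$ form a smooth strongly pseudoconvex
perturbation of $Z_0$, with normal speed $|w|^2u/2$. Put $\rho=|w|^2-g$ and
$\Lambda u=(1-|z|^2)^2u_{z\bar z}$. Along $Z[u]$ we have
\[
M(\rho)=|g_z|^2-g\,g_{z\bar z}=-g^2(\log g)_{z\bar z}=e^{2u}(1-\Lambda u).
\]
The euclidean volume element is $\frac12\,d\rho\,d(\arg w)\,dA(z)$, so
$\meas=2^{4/3}\pi\int M(\rho)^{1/3}\,dA$ and $\vol=\pi\int g\,dA$. Writing
$\avg{\,\cdot\,}$ for the average over the disk, we get
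\begin{equation}\label{E:Hartogs}
\quo(Z[u])=8\pi\,
\frac{\avg{e^{2u/3}(1-\Lambda u)^{1/3}}^{3/2}}{\avg{2(1-|z|^2)e^u}}.
\end{equation}

Suppose that $u$ has mean zero on every circle centered at $0$. Then so does
$\Lambda u$. On replacing $u$ by $\eps u$ in \eqref{E:Hartogs} the linear terms
therefore drop out, and up to $O(\eps^3)$ the numerator and denominator are
\[
1+\eps^2\avg{\tfrac13u^2-\tfrac13u\Lambda u-\tfrac16(\Lambda u)^2}
\quad\text{and}\quad
1+\eps^2\avg{(1-|z|^2)u^2}.
\]
Hence $\quo(Z[\eps u])=8\pi\left(1+\eps^2E(u)\right)+O(\eps^3)$, where
\begin{equation}\label{E:E}
E(u)=\avg{\left(|z|^2-\tfrac12\right)u^2-\tfrac16(u+\Lambda u)^2}.
\end{equation}

If such a $u\not\equiv0$ is supported in $|z|^2<\frac12$, then $E(u)<0$ by
inspection.

If instead $u=\Re\sum_{k\ge2}c_kz^k$ is a nonzero harmonic polynomial, then
$\Lambda u=0$, and $\avg{|z|^{2k}}=\frac1{k+1}$ gives
\[
E(u)=\avg{\left(|z|^2-\tfrac23\right)u^2}
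=\sum_{k\ge2}\frac{k-1}{6(k+1)(k+2)}\,|c_k|^2>0.
\]
This proves the first theorem.

\begin{Thm}[{[BH, Theorem 17]}]\label{T:Saddle}
The quotient $\quo$ has a saddle point at $Z_0$. Its second variation there is
positive definite on one infinite-dimensional space of normal speeds and
negative definite on another.
\end{Thm}

\begin{Remark}
The hypersurfaces $Z[u]$ with $u$ harmonic appear in [BH, Example 21], where
they are used to show that $\quo$ is unbounded.
\end{Remark}

\section{Stationary hypersurfaces}\label{S:Stat}

\subsection{The canonical coframe}

We write $\omega$ both for $dz\w dw$ and for its pullback to $Z$. Then
$\omega\w\bar\omega=4\,dV$ on $\C^2$, and a function $h$ on $Z$ is CR exactly
when $dh\w\omega=0$. The following coframe is due to Bryant
[Bry, Proposition 1]; we include its construction.

\begin{Lem}\label{L:Frame}
There are unique $1$-forms $\theta$ (real) and $\phi$ (complex) on $Z$ with
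\begin{equation}\label{E:Frame}
\omega=i\theta\w\phi,\qquad d\theta=i\phi\w\bar\phi.
\end{equation}
For a real function $r$ and a complex function $a$ they satisfy
\begin{equation}\label{E:Structure}
d\phi=r\,\omega+\bar a\,\bar\omega.
\end{equation}
The form $\theta\w d\theta$ is positive, and its integral is
$\area:=2^{2/3}\meas(Z)$.
\end{Lem}

\begin{proof}
Near $Z$ write $\omega=\dee\rho\w\phi_0$ with $\phi_0$ of type $(1,0)$. The
form $\theta_0=-i\dee\rho$ is real on $Z$, and
\begin{equation}\label{E:Leray}
d\rho\w i\theta_0\w\phi_0\w\bar\phi_0=\omega\w\bar\omega=4\,dV.
\end{equation}
The tangent field $L=\rho_z\dee_w-\rho_w\dee_z$ has $\theta_0(L)=0$,
$\phi_0(L)=1$ and $d\theta_0(L,\bar L)=iM(\rho)$. Thus
$d\theta_0\equiv iM(\rho)\,\phi_0\w\bar\phi_0$ modulo $\theta_0$.

The solutions of the first equation in \eqref{E:Frame} are $\theta=t\theta_0$,
$\phi=t^{-1}\phi_0+c\,\theta$, with $t$ real and nowhere zero. The second
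equation holds modulo $\theta$ just when $t=M(\rho)^{-1/3}$. The term $c\theta$
contributes $i\theta\w(c\bar\phi-\bar c\phi)$ to $i\phi\w\bar\phi$, so exactly
one choice of $c$ removes the remaining error. By \eqref{E:Leray},
$\theta\w d\theta=4M(\rho)^{1/3}dS/|\nabla\rho|$.

Finally, $d\omega=0$ gives $\theta\w d\phi=0$, which is \eqref{E:Structure},
and $0=d(\phi\w\bar\phi)=(r-\bar r)\,\theta\w d\theta$ shows that $r$ is real.
\end{proof}

On $Z_0$ we have $\theta=-i(\bar z\,dz+\bar w\,dw)$ and $\phi=z\,dw-w\,dz$, so
that $r=2$, $a=0$, $\area=4\pi^2$ and $\vol=\pi^2/2$. By uniqueness, a
biholomorphism with constant Jacobian $c$ multiplies
\begin{equation}\label{E:Scale}
\theta,\ \phi,\ r,\ \area,\ \vol\qquad\text{by}\qquad
|c|^{2/3},\ c|c|^{-2/3},\ |c|^{-2/3},\ |c|^{4/3},\ |c|^2,
\end{equation}
respectively.

\subsection{First variation}

Move $Z$ with velocity $X$ and outward normal speed $f$. Pull all forms back to
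$Z$, and use a dot for the initial derivative. Cartan's formula gives
$\dot\omega=d\alpha$ with $\alpha=\iota_X\omega$, and on $Z$ we have
\[
\alpha\w\omega=0,\qquad
2\Re(\alpha\w\bar\omega)=\iota_X(\omega\w\bar\omega)=4f\,dS.
\]
By the product rule, the derivative of
$\theta\w d\theta=i\theta\w\phi\w\bar\phi$ is
$2\Re(\dot\omega\w\bar\phi)-\dot\theta\w d\theta$. On the other hand, Stokes'
theorem gives $\dot\area=2\int_Z\dot\theta\w d\theta$. Therefore
\[
\tfrac32\dot\area=2\Re\int_Z d\alpha\w\bar\phi
=2\Re\int_Z\alpha\w(r\bar\omega+a\omega)=4\int_Z rf\,dS.
\]
Since $\dot\vol=\int_Zf\,dS$, we arrive at the following formula, versions of
which are in [Bry], [Ham] and [DL].

\begin{Lem}\label{L:First}
The first variation of $\log\quo$ is
\begin{equation}\label{E:First}
\int_Z\left(\frac{4r}{\area}-\frac1{\vol}\right)f\,dS.
\end{equation}
So $Z$ is stationary if and only if $r$ equals the positive constant
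$\area/(4\vol)$.
\end{Lem}

\subsection{Rigidity}

The next lemma is the main step.

\begin{Lem}\label{L:Torsion}
If $r$ is constant then $a\equiv0$.
\end{Lem}

\begin{proof}
Put $\psi=\phi-r\,z\,dw$. By \eqref{E:Frame} and \eqref{E:Structure},
\[
d\psi=\bar a\,\bar\omega,\qquad \omega\w\psi=0\qquad\text{on }Z.
\]
Thus $a\omega=d\bar\psi$ is exact on $Z$. In particular $da\w\omega=0$, so $a$
is CR. Extend $a$ holomorphically to $\Omega$ by \S\ref{SS:Tools}(a); then
$a\omega$ is a closed form on $\bar\Omega$.

As $H^2(\C^2)=0$, the Mayer--Vietoris sequence for $\bar\Omega$ and
$\C^2\setminus\Omega$ shows that the restriction map
$H^2(\bar\Omega)\to H^2(Z)$ in de Rham cohomology is injective. Hence
$a\omega=d\beta$ for a smooth $1$-form $\beta$ on $\bar\Omega$. Two applications
of Stokes' theorem give
\[
4\int_\Omega|a|^2\,dV=\int_\Omega d\beta\w\bar a\,\bar\omega
=\int_Z\beta\w d\psi=\int_Z d\beta\w\psi=\int_Z a\,\omega\w\psi=0.\qedhere
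\]
\end{proof}

\begin{Thm}[{[BH, Theorem 9]}]\label{T:Rigid}
The hypersurface $Z$ is stationary for $\quo$ exactly when there is a
biholomorphism $U\to\Omega$ with constant Jacobian.
\end{Thm}

\begin{proof}
Suppose that such a map exists. It is smooth up to the boundary by
\S\ref{SS:Tools}(c). The equation $r=\area/(4\vol)$ holds on $Z_0$ and is
preserved by \eqref{E:Scale}, so $Z$ is stationary.

Conversely, let $Z$ be stationary. By Lemmas \ref{L:First} and \ref{L:Torsion},
after a dilation we have $r=2$ and $a=0$. The frames dual to
$(\theta,\Re\phi,\Im\phi)$ on $Z$ and on $Z_0$ then have the same constant
bracket relations. Identify $SU(2)$ with $Z_0$ by sending a matrix to its first
column. The frame on $Z_0$ is left-invariant, so by \S\ref{SS:Tools}(b) the
frame on $Z$ generates a right action of $SU(2)$. Its orbits are open, so it is
transitive.

Fix $x\in Z$ with stabilizer $\Gamma$, and define $H:Z_0\to Z$ by
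$H(g)=x\cdot g$. This map carries frame to frame, so it is an
orientation-preserving local diffeomorphism with $H^*\omega=\omega$. Pulling
back $dz\w\omega=dw\w\omega=0$ shows that its components are CR. Extend $H$
holomorphically to $U$. Then $\det H'=1$ on $Z_0$, hence on $U$.

For $\gamma\in\Gamma$ we have $H\circ\gamma=H$ on $Z_0$, hence on $U$.
Differentiating at the origin gives $H'(0)\gamma=H'(0)$, so $\gamma=I$. Thus
$H:Z_0\to Z$ is a diffeomorphism. By the argument principle (Brouwer degree),
$H$ takes each value in $\Omega$ exactly once in $U$ and takes no value outside
$\bar\Omega$. Being open, it maps $U$ biholomorphically onto $\Omega$.
\end{proof}

\begin{Cor}
Every stationary hypersurface is a saddle point.
\end{Cor}

\begin{proof}
Extend the map $H$ of Theorem \ref{T:Rigid} to a diffeomorphism of a
neighborhood of $\bar U$. Given $u$ as in \S\ref{S:Saddle}, choose $C$ so that
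$(1-C\eps)Z[\eps u]\subset\bar U$ for small $\eps\ge0$. The images of these
hypersurfaces under $H$ form a smooth perturbation of $Z$. For small $\eps\ge0$
their quotient is $\quo(Z[\eps u])$, so its second derivative at $0$ is
$16\pi E(u)$. This takes both signs.
\end{proof}

\begin{Remark}
The fact that $a$ is CR when $r$ is constant is contained in Bryant's structure
equations. Lemma \ref{L:Torsion} also uses the exactness of $\omega$, and some
such global input is necessary: the quadric $z_1^2+z_2^2+z_3^2=1$ contains
compact hypersurfaces with $r>0$ and $a\ne0$ both constant [Bry]. A related
result in complex dimension three, which assumes that a certain obstruction
space vanishes, is [DL, Proposition 2].
\end{Remark}

\section{The full second variation for the sphere}\label{S:Second}

The idea that symmetry determines the second variation up to a factor is due to
Donaldson and Lehmann [DL]. They obtain its general shape, and the factor, by
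expanding the functional. Applying their idea to the linearization of $r$ makes
that expansion unnecessary.

Recall that $L^2(Z_0)$ is the orthogonal sum of the spaces $\mathcal H_{p,q}$
of spherical harmonics of bidegree $(p,q)$, each irreducible under the unitary
group [Rud, \S12.2]. For smooth real $f$ let
$Z_\eps=\{(1+\eps f(x))x:x\in Z_0\}$, and put $Jf=\dot r$. In the proof of
Lemma \ref{L:Frame}, the objects $\theta$, $\phi$ and $r$ involve two, three and
four derivatives of $\rho$. So $J$ is a real differential operator of order at
most four. By \eqref{E:Scale} it commutes with unitary maps.

Let $L=\bar z\dee_w-\bar w\dee_z$, and let $T$ generate the rotations
$x\mapsto e^{it}x$. Expand $J$ in the monomials $L^j\bar L^kT^l$. Invariance
under $SU(2)$ makes the coefficients constant, and invariance under these
rotations forces $j=k$. Since $[L,\bar L]=-iT$ and $[T,\bar L]=2i\bar L$, it
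follows that $J$ is a linear combination of the $(L\bar L)^jT^l$ with
$2j+l\le4$.

On $z^p\bar w^q\in\mathcal H_{p,q}$ the operators $L\bar L$ and $T$ have
eigenvalues $-q(p+1)$ and $i(p-q)$. So $J$ acts on $\mathcal H_{p,q}$ by a
polynomial $\lambda(p,q)$ of degree at most four, and
\[
\lambda(p,q)=\lambda(-1-q,-1-p).
\]
For $c\in\C$, the shears $(z,w)\mapsto(z,w+\eps cz^p)$ preserve $r\equiv2$ and
have normal speed $\Re(cz^p\bar w)$. Hence $\lambda(p,1)=\lambda(1,p)=0$ for all
$p$, and $\lambda$ must be a constant multiple of $(p-1)(p+2)(q-1)(q+2)$. The
sphere of radius $1+\eps$ has $r=2(1+\eps)^{-4/3}$, so $\lambda(0,0)=-\frac83$
and the constant is $-\frac23$.

If $f$ has mean zero then $\dot\area=\dot\vol=0$. Differentiating
\eqref{E:First} then shows that $\log\quo(Z_\eps)$ has second derivative
$\pi^{-2}\int_{Z_0}fJf\,dS$ at $\eps=0$. This yields the formula of [BH] and
[DL].

\begin{Add}
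If $f$ has mean zero and components $f_{p,q}\in\mathcal H_{p,q}$, then
\[
\quo(Z_\eps)=8\pi-\frac{8\eps^2}{3\pi}\sum_{p,q}(p-1)(p+2)(q-1)(q+2)
\int_{Z_0}|f_{p,q}|^2\,dS+O(\eps^3).
\]
In particular the second variation is degenerate along $\mathcal H_{p,1}$ and
$\mathcal H_{1,q}$.
\end{Add}

\section{Normalization issues}\label{S:Norm}

Bryant's coframe is $(\theta,i\phi)$, and his two primary invariants are $r/2$
and $\bar a/2$. Up to constant factors, $r$ and $|a|$ are the curvature $\kappa$
and the torsion invariant $\gamma$ of [Ham] and [BH].

The perturbation $\mathring G$ in [BH, \S4.2] has normal speed
$f=-\mathring G/2$. With this substitution the Addendum reproduces the
coefficients in Examples 15 and 16 of that paper.

\end{document}
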